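\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Questions}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The dimension needed to surpass the Rado bound\\ for several measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Center Transversal Theorem, for any $m$ probability measures in $\R^{m+n-1}$ there is a flat of
codimension $n$ whose half-space depth is at least $\tfrac{1}{n+1}$ in each of them. Blagojevi\'c, Karasev and
Magazinov asked for the least ambient dimension in which a greater depth can be guaranteed. They proved that
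$m$ additional dimensions suffice ($2m$ if $n+1$ is a power of two), and asked whether this is optimal.

We show that for all $m \geq 1$ and $n \geq 2$ the required number of additional dimensions equals
$\lceil 2m/n \rceil$ up to an absolute constant factor. It is never less than $\lceil 2m/n \rceil$. It is at most
$2\lceil 2m/n \rceil$ for even $n$ and at most $12 \lceil 2m/(n-1) \rceil$ for odd $n$. For $n = 2$ it is exactly $m$,
and the optimal depth jumps from $\tfrac13$ in $\R^{2m}$ to $\tfrac25$ in $\R^{2m+1}$.
\end{abstract}

\section{Introduction}

In this paper a {\it measure} is a Borel probability measure. The {\it (half-space) depth} of a flat
$\alpha \subset \R^N$ with respect to a measure $\mu$ is
$$\depth_\mu(\alpha) = \inf \{ \mu(H) : \text{$H$ is a closed half-space containing $\alpha$} \}.$$
We are interested in flats that are deep in several measures at once, so we put
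$$\delta(m, n, N) = \inf_{\mu_1, \ldots, \mu_m} \ \sup_{\alpha} \ \min_{1 \leq i \leq m} \depth_{\mu_i}(\alpha),$$
where the $\mu_i$ are measures in $\R^N$ and $\alpha$ is a flat of codimension $n$.

The basic result on this quantity is a common extension of the Rado Centerpoint Theorem~\cite{rad} and the
Ham Sandwich Theorem.

\begin{thm*}[Center Transversal Theorem, \cite{dol, zv}]
If $N \geq m + n - 1$, then $\delta(m, n, N) \geq \tfrac{1}{n+1}$.
\end{thm*}

The value $\tfrac{1}{n+1}$ is known as the {\it Rado bound}. It cannot be improved for $n = 1$, so we always
assume $n \geq 2$. We also write
$$N = m + n - 1 + s, \qquad s \geq 0,$$
and call $s$ the {\it excess}.

For one measure, excess $1$ is enough to surpass the Rado bound. Bukh, Matou\v{s}ek and Nivasch~\cite{bmn} proved
$\delta(1, 2, 3) \geq \tfrac25$, which is sharp by a result of Bukh and Nivasch~\cite{bn}. Magazinov and
P\'or~\cite{mp} proved $\delta(1, n, n+1) \geq \tfrac{1}{n+1} + \tfrac{1}{3(n+1)^3}$ for every $n$. For several
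measures the following is known.

\begin{thm*}[Blagojevi\'c, Karasev, Magazinov, \cite{bkm}]
Let $s \geq m$ if $n+1$ is not a power of two, and $s \geq 2m$ if it is. Then
$$\delta(m, n, N) \geq \frac{1}{n+1} + \frac{1}{3(n+1)^3}.$$
\end{thm*}

An extension to mass assignments was given by Antol\'in Camarena and Calles Loperena~\cite{ac}. As explained
in~\cite{bkm}, the methods of~\cite{bmn} and of Klartag~\cite{kla} also yield a depth above the Rado bound, but
need $N \geq m f(n)$ with a rapidly growing $f$. The problem posed in~\cite{bkm} is to find the least dimension in
which the Rado bound can be surpassed, and two specific questions are left open there.

\begin{quest*}[\cite{bkm}]
Are the above bounds on $N$ optimal? If they are not, and a bound of the form $N > n + cm + c'$ holds, must $c$ be
greater than $1$?
\end{quest*}

We answer both questions and determine the least excess up to an absolute constant factor. Our first result is
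that one additional dimension can serve a number of measures proportional to $n$.

\begin{thm}\label{thm:main}
Let $N = m + n - 1 + s$, and assume one of the following:
\begin{enumerate}
  \item[(a)] $n = 2$ and $s \geq m$;
  \item[(b)] $n$ is even and $s \geq 2 \lceil 2m/n \rceil$;
  \item[(c)] $n \geq 3$ is odd and $s \geq 12 \lceil 2m/(n-1) \rceil$.
\end{enumerate}
Then for any measures $\mu_1, \ldots, \mu_m$ in $\R^N$ there is a flat $\alpha$ of codimension $n$ such that
$$\depth_{\mu_i}(\alpha) \geq \frac{n}{n^2 + n - 1} > \frac{1}{n+1} + \frac{1}{(n+1)^3}
\qquad (i = 1, \ldots, m).$$
\end{thm}

The second result shows that an excess of this order is necessary for any improvement at all.

\begin{thm}\label{thm:lower}
If $ns < 2m$, then $\delta(m, n, N) = \tfrac{1}{n+1}$. More generally, if $q$ is an integer with
$1 \leq q \leq n-1$ and $ns < (q+1)m$, then $\delta(m, n, N) \leq \tfrac{1}{n+2-q}$.
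\end{thm}

In codimension two we find both the critical dimension and the optimal depth in that dimension.

\begin{thm}\label{thm:plane}
One has $\delta(m, 2, N) = \tfrac13$ for $m + 1 \leq N \leq 2m$, and $\delta(m, 2, 2m+1) = \tfrac25$.
\end{thm}

\begin{cor}\label{cor:main}
Let $s(m, n)$ be the least excess for which $\delta(m, n, N) > \tfrac{1}{n+1}$. Then $s(m, 2) = m$, and
$$\left\lceil \frac{2m}{n} \right\rceil \leq s(m, n) \leq
\begin{cases}
2 \lceil 2m/n \rceil & \text{if $n$ is even,} \\
12 \lceil 2m/(n-1) \rceil & \text{if $n$ is odd.}
\end{cases}$$
The same holds for the least excess guaranteeing the depth $\tfrac{1}{n+1} + \tfrac{1}{3(n+1)^3}$.
\end{cor}

\begin{proof}
The upper bounds come from Theorem~\ref{thm:main}, and the lower bound from Theorem~\ref{thm:lower}.
\end{proof}

Thus the bound of~\cite{bkm} is optimal for $n = 2$, while for large $n$ and $m \geq n$ its excess is too large by
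a factor of order $n$. The answer to the second question is affirmative for every $n$, since necessarily
$c \geq 1 + \tfrac2n$. On the other hand, $c = 1 + O(\tfrac1n)$ is admissible. We do not determine the exact value of
$s(m, n)$ for $n \geq 3$: a factor of $2$ remains for even $n$, and a factor of at most $24$ for odd $n$.

The proof of Theorem~\ref{thm:main} rests on the idea of Magazinov and P\'or~\cite{mp}. A measure whose depth is
close to the Rado bound determines an unordered simplex, continuously in the measure, and characteristic classes
forbid such a simplex in every fiber of a tautological bundle. As in~\cite{bkm}, we treat several measures by a
covering argument of Lusternik--Schnirelmann type~\cite{sch}. The Stiefel--Whitney classes used in~\cite{bkm} have
degree at least $n$, so each measure costs at least one dimension. The new point is that the simplex also kills
classes of {\it bounded} degree. For even $n$ such a class is essentially the first rational Pontryagin class. For
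odd $n$ we obtain one in 2-local $K$-theory from the Adams operation $\psi^3$.

Section~\ref{sect:statements} states the geometric lemmas and Section~\ref{sect:topology} contains the topology.
The theorems are deduced in Sections~\ref{sect:deduction} and~\ref{sect:examples}. The postponed lemmas are proved
in Sections~\ref{sect:field}--\ref{sect:coefficient}.

\section{Geometric part: statements}\label{sect:statements}

From now on
$$a = \frac{n}{n^2 + n - 1}.$$
We will use the relations
\begin{equation}\label{eq:a}
1 - na = \frac{n-1}{n}\, a \geq \frac a2, \qquad (n+1)a - 1 = \frac an \leq \frac a2.
\end{equation}

\subsection{Nice measures}

Call a measure {\it nice} if it has compact support and vanishes on every hyperplane. For a nice measure, the
measure of a half-space, or of an intersection of two half-spaces, depends continuously on these half-spaces.

\begin{prop}\label{prop:nice}
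It is enough to prove Theorem~\ref{thm:main} for nice measures.
\end{prop}

\begin{proof}
Take nice measures $\mu_i^j$ converging weakly to $\mu_i$ as $j \to \infty$, and flats $\alpha_j$ of depth at
least $a$ in all of $\mu_1^j, \ldots, \mu_m^j$. By tightness, some ball has $\mu_1^j$-measure greater than $1 - a$
for all $j$. Every $\alpha_j$ meets this ball, so we may assume that $\alpha_j \to \alpha$.

Let $x \in \alpha$ and let $u \perp \alpha$ be a unit vector. Choose $x_j \in \alpha_j$ and unit vectors
$u_j \perp \alpha_j$ with $x_j \to x$ and $u_j \to u$. For fixed $\varepsilon > 0$ and all large $j$, the closed set
$$F_\varepsilon = \{ z : \langle u, z - x \rangle \geq -\varepsilon \} \cup \{ z : |z| \geq 1/\varepsilon \}$$
contains the half-space $\{ z : \langle u_j, z - x_j \rangle \geq 0 \}$. Hence
$\mu_i(F_\varepsilon) \geq \limsup_j \mu_i^j(F_\varepsilon) \geq a$. Letting $\varepsilon \to 0$ gives
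$\depth_{\mu_i}(\alpha) \geq a$.
\end{proof}

\subsection{Light simplices}

Let $\nu$ be a nice measure in a Euclidean $n$-space $V$. For $f \in V \setminus \{ \mathbf 0 \}$ put
$$H(f) = \{ x \in V : \langle f, x \rangle > 0 \}.$$
A {\it centered simplex} is a set of $n+1$ vectors that span $V$ and have zero sum. A centered simplex $T$ is
{\it light} for $\nu$ if $\nu(H(f)) < a$ for every $f \in T$.

We need these notions in families. Let $X$ be a closed smooth manifold and $\gamma \subset X \times \R^N$ a
subbundle of rank $n$, with fibers $\gamma_\xi$ and total space $E$. A point $\omega = (\xi, x)$ of $E$, where
$x \in \gamma_\xi$, defines the flat
$$\alpha(\omega) = x + \gamma_\xi^\perp$$
of codimension $n$. Given a nice measure $\mu$ in $\R^N$, let $\nu_\omega$ be its orthogonal projection to
$\gamma_\xi$, translated by $-x$. Then
$$\depth_\mu(\alpha(\omega)) = \min \{ \nu_\omega(H(u)) : u \in \gamma_\xi, \ |u| = 1 \}.$$
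Denote by $U(\mu)$ the set of all $\omega \in E$ for which $\nu_\omega$ has a light simplex.

A {\it vertical field} is a continuous map $v$ that assigns to each $(\xi, x) \in E$ a vector of $\gamma_\xi$. It is
{\it outward} if $\langle v(\xi, x), x \rangle > 0$ whenever $|x|$ exceeds some constant.

\begin{lem}\label{lem:field}
For every nice measure $\mu$ in $\R^N$ there is an outward vertical field $v$ such that every zero $\omega$ of $v$
satisfies $\depth_\mu(\alpha(\omega)) \geq a$ or $\omega \in U(\mu)$.
\end{lem}

A real vector bundle of rank $n$ over a space $A$ will be called {\it simplicial} if there are an $(n+1)$-fold
covering $\widetilde A \to A$ and a continuous map from $\widetilde A$ to the bundle that takes the fiber over each
point onto a centered simplex in the fiber of the bundle over that point. Such a bundle is associated with a
principal $\Sym_{n+1}$-covering of $A$ through the representation $\R^{n+1} / \R(1, \ldots, 1)$.

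\begin{lem}[Structural Lemma]\label{lem:structure}
The set $U(\mu)$ is open in $E$, and the pull-back of $\gamma$ to any compact subset of $U(\mu)$ is simplicial.
\end{lem}

This is a version of the Structural Lemma of~\cite{mp} with a larger depth threshold. We prove it in
Section~\ref{sect:matching}.

\subsection{Clusters}

The examples for Theorems~\ref{thm:lower} and~\ref{thm:plane} are built from the following measures. Let
$1 \leq k \leq n-1$, let $c, p_1, \ldots, p_k \in \R^N$, and let $\eta > 0$. The {\it cluster}
$\mu^\eta(c; p_1, \ldots, p_k)$ has mass $\tfrac{1}{k+2}$ at each point $c + \eta p_r$, and mass $\tfrac{2}{k+2}$
spread uniformly over the ball of radius $\eta^2$ centered at $c$.

\begin{lem}\label{lem:cluster}
Fix $\varepsilon > 0$ and let $\eta \to 0$ along a sequence. Let $\alpha_\eta$ be flats of codimension $n$ that
converge to a flat $\alpha$ and have depth at least $\tfrac{1}{k+2} + \varepsilon$ with respect to
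$\mu^\eta(c; p_1, \ldots, p_k)$. Then $c \in \alpha$, and the orthogonal projections of $p_1, \ldots, p_k$ to
$\alpha^\perp$ are linearly dependent.
\end{lem}

\section{Topological part}\label{sect:topology}

The goal of this section is the following statement.

\begin{lem}\label{lem:topological}
Let $m$, $n$, $N$ be as in Theorem~\ref{thm:main}. Then $X$ and $\gamma \subset X \times \R^N$ can be chosen so that
there are no outward vertical fields $v_1, \ldots, v_m$ and open sets $U_1, \ldots, U_m \subset E$ with the
following properties.
\begin{enumerate}
  \item Every common zero of $v_1, \ldots, v_m$ lies in $U_1 \cup \ldots \cup U_m$.
  \item For each $i$, the pull-back of $\gamma$ to any compact subset of $U_i$ is simplicial.
\end{enumerate}
\end{lem}

\subsection{Classes that vanish for simplicial bundles}

We use complex $K$-theory of finite complexes. Write $K_\Lambda(\cdot) = K^0(\cdot) \otimes \Lambda$, where
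$\Lambda$ is $\Q$ or the localization $\Z_{(2)}$. The following facts are standard, see~\cite{ati, ada}.

\begin{enumerate}
  \item[(K1)] A complex bundle $\beta$ over $Y$ has the Euler class $e(\beta) = \sum_i (-1)^i \lambda^i \beta$. It is
  multiplicative in $\beta$, and $e(L) = 1 - L$ for a line bundle $L$. A section of $\beta$ without zeros on a
  subcomplex $A$ defines a lift of $e(\beta)$ to $K^0(Y, A)$, invariant under homotopies of such sections. For the
  disk bundle $D$ of $\beta$ and the tautological section, this lift is the Thom class
  $\theta \in K^0(D, \partial D)$. Multiplication by $\theta$ is an isomorphism $K^0(Y) \to K^0(D, \partial D)$.
  \item[(K2)] The product of classes in $K_\Lambda(Y, A)$ and $K_\Lambda(Y, A')$ lies in $K_\Lambda(Y, A \cup A')$.
  \item[(K3)] $K^0(Y \times \C P^{N-1}) = K^0(Y)[t]/(t^N)$, where $t = 1 - L$ and $L$ is the tautological line bundle.
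  \item[(K4)] Let $\ell$ be the complexified tautological line bundle over $\R P^{N-1}$, so that $\ell^2 = 1$. The
  reduced group $\widetilde K^0(\R P^{N-1})$ is cyclic of order $2^{\lfloor (N-1)/2 \rfloor}$ and is generated by
  $1 - \ell$.
  \item[(K5)] The Adams operation $\psi^3$ is additive and natural, and $\psi^3 L = L^3$ for a line bundle $L$. For a
  bundle associated with a representation of a finite group, $\psi^3$ replaces the character $\chi(g)$ by $\chi(g^3)$.
\end{enumerate}

\begin{lem}\label{lem:flat}
Let $\gamma$ be a simplicial bundle of rank $n$ over a finite complex $A$, with complexification $\gamma_\C$. Then:
\begin{enumerate}
  \item[(a)] if $n = 2$ and $\gamma$ underlies a complex line bundle $L$, then $1 - L = 0$ in $K_\Q(A)$;
  \item[(b)] $\gamma_\C - n = 0$ in $K_\Q(A)$;
  \item[(c)] $\psi^3 \gamma_\C - \gamma_\C = 0$ in $K_{\Z_{(2)}}(A)$.
\end{enumerate}
\end{lem}

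\begin{proof}
Let $\pi$ be a $d$-fold covering of $A$. The direct image satisfies $\pi_! \pi^* x = x \cdot \pi_!(1)$, and
$\pi_!(1) - d$ is nilpotent because it has rank zero. Hence $\pi^*$ is injective on $K_\Lambda(A)$ whenever $d$ is
invertible in $\Lambda$.

On the principal $\Sym_{n+1}$-covering the bundle $\gamma$ becomes trivial. In case (a) so does $L$, since it
acquires a section without zeros. This proves (a) and (b).

Let $G$ be a Sylow 2-subgroup of $\Sym_{n+1}$, and pass to the covering with fiber $\Sym_{n+1}/G$, whose degree is
odd. There $\gamma_\C$ is associated with a representation of $G$, and $\chi(g) + 1$ is the number of fixed points of
the permutation $g$. For $g \in G$ the elements $g$ and $g^3$ generate the same subgroup, so $\chi(g^3) = \chi(g)$.
Now (c) follows from (K5).
\end{proof}

\subsection{The covering argument}

\begin{lem}\label{lem:cover}
Suppose that fields $v_i$ and sets $U_i$ as in Lemma~\ref{lem:topological} exist for some $X$ and $\gamma$. Let
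$\beta$ be a complex bundle over $X$ containing $\gamma^{\oplus (m-1)}$ as a real subbundle. Let
$o \in K_\Lambda(X)$ be a class that pulls back to zero under every map from a finite complex to $X$ under which
$\gamma$ pulls back to a simplicial bundle. Then $e(\beta)\, o^m = 0$ in $K_\Lambda(X)$.
\end{lem}

\begin{proof}
Let $D$ be the bundle of disks of a large radius in $\gamma_\C = \gamma \oplus \gamma$. We write its points as
$(\xi, x, x')$ and map $D$ to $E$ by forgetting $x'$. Consider the following sections of the pull-backs of
$\gamma_\C$ and $\beta$ to $D$:
$$w = (v_1(\xi, x), x'), \qquad w' = (v_2(\xi, x), \ldots, v_m(\xi, x)).$$
Since $v_1$ is outward, $\langle v_1(\xi, x), x \rangle + |x'|^2 > 0$ on $\partial D$ if the radius is large enough.
So on $\partial D$ the section $w$ is linearly homotopic to the tautological one through sections without zeros.

By property 1, the open sets $\{ w \neq 0 \}$, $\{ w' \neq 0 \}$ and the preimages of $U_1, \ldots, U_m$ cover $D$.
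Using a fine triangulation, cover $D$ by subcomplexes $A, A', A_1, \ldots, A_m$ contained in these respective sets,
with $\partial D \subset A$. By (K1), the Thom class $\theta$ lifts to $K_\Lambda(D, A)$, and $e(\beta)$ lifts to
$K_\Lambda(D, A')$. By property 2, the class $o$ vanishes on $A_i$ and therefore lifts to $K_\Lambda(D, A_i)$.

The product of all these lifts lies in $K_\Lambda(D, D) = 0$, and its image in $K_\Lambda(D, \partial D)$ is
$\theta\, e(\beta)\, o^m$. The Thom isomorphism gives $e(\beta)\, o^m = 0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:topological}}

We need one computation, which is postponed to Section~\ref{sect:coefficient}. Put
$\Delta(y) = \prod_{1 \leq i < j \leq h} (y_j - y_i)$.

\begin{lem}\label{lem:coefficient}
Let $d, h, \rho$ be positive integers, and let $M_d$ be the coefficient of $\prod_{j=1}^h y_j^{d\rho + j - 1}$ in
$$\Delta(y)\, (y_1^d + \ldots + y_h^d)^{h\rho}.$$
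Then $M_d \neq 0$. If $\rho$ is a power of two, then $M_d$ is not divisible by $2^h$.
\end{lem}

Let $h = \lfloor n/2 \rfloor$, and set
$$P = (\C P^{N-1})^h \quad \text{for even $n$}, \qquad P = \R P^{N-1} \times (\C P^{N-1})^h \quad \text{for odd $n$}.$$
Denote the homogeneous coordinates of the complex factors by $z_1, \ldots, z_h \in \C^N$, and those of the real
factor by $z_0 \in \R^N$. With the dot standing for the standard bilinear form, define $X \subset P$ by
\begin{equation}\label{eq:X}
z_j \cdot z_j = 0 \quad (1 \leq j \leq h), \qquad
z_i \cdot z_j = z_i \cdot \overline{z_j} = 0 \quad (1 \leq i < j \leq h),
\end{equation}
together with $z_0 \cdot z_j = 0$ ($1 \leq j \leq h$) if $n$ is odd.

These equations say that the real and imaginary parts of each $z_j$ are orthogonal and of equal length, and that
the $h$ planes they span are orthogonal to each other and to $z_0$. So $X$ is an orbit of $O(N)$, and hence a closed
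submanifold of $P$. Let $\gamma$ be the sum of these planes and, for odd $n$, the line $\R z_0$.

Let $L_j$ be the tautological line bundle of the $j$th complex factor. Over $X$, taking the real part identifies
$L_j$ with the $j$th plane. Therefore $\gamma_\C$ is the restriction of $\bigoplus_j (L_j \oplus L_j^{-1})$, with the
additional summand $\ell$ for odd $n$. Put
$$t_j = 1 - L_j, \qquad y_j = L_j + L_j^{-1} - 2 = t_j^2 L_j^{-1} = t_j^2 + t_j^3 + \ldots.$$
By (K3), $K^0(P)$ is the ring of polynomials in $t_1, \ldots, t_h$ modulo $(t_1^N, \ldots, t_h^N)$, with
coefficients in $\Z$ or in $K^0(\R P^{N-1})$. The expansion of $y_j$ shows that for every fixed $b \geq 0$:
\begin{enumerate}
  \item[($*$)] the products $\prod_j t_j^b y_j^{k_j}$ with $b + 2k_j \leq N-1$ for all $j$ form part of a basis over
  the coefficient ring, and the remaining products of this form vanish.
\end{enumerate}

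The equations of $X$ are the components of a section of the complex bundle
$$\kappa = \bigoplus_j L_j^{-2} \oplus \bigoplus_{i < j} \bigl( L_i^{-1} L_j^{-1} \oplus L_i^{-1} L_j \bigr),$$
to which we add $\bigoplus_j \ell L_j^{-1}$ for odd $n$. Write $\doteq$ for equality up to a unit. Since
$(1 - L_i^{-1} L_j^{-1})(1 - L_i^{-1} L_j) = L_i^{-1}(y_i - y_j)$, we have
\begin{equation}\label{eq:kappa}
e(\kappa) \doteq
\begin{cases}
\Delta(y) \prod_j (1 - L_j^2) & \text{for even $n$,} \\
\Delta(y) \prod_j (1 - L_j^2)(1 - \ell L_j) & \text{for odd $n$.}
\end{cases}
\end{equation}
A class in $K_\Lambda(P)$ that vanishes on $X$ also vanishes on a closed tubular neighborhood of $X$, while
$e(\kappa)$ vanishes on the closure of the complement. By (K2), the product of such a class with $e(\kappa)$ is zero.

In view of Lemma~\ref{lem:cover}, it now suffices to find $\beta$ and $o$ over $P$ whose restrictions to $X$ satisfy
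the assumptions of that lemma, and such that
\begin{equation}\label{eq:goal}
e(\kappa)\, e(\beta)\, o^{m'} \neq 0 \quad \text{in $K_\Lambda(P)$ for some $m' \geq m$.}
\end{equation}
In each of the three cases the assumption on $o$ holds by the corresponding part of Lemma~\ref{lem:flat}.

\medskip
\noindent {\bf Case (a).} Here $h = 1$ and $N \geq 2m + 1$. Take $\Lambda = \Q$, $\beta = L_1^{\oplus (m-1)}$ and
$o = t_1$. The element $1 + L_1 = 2 - t_1$ is a unit, so $e(\kappa)\, e(\beta)\, o^m \doteq t_1^{2m} \neq 0$.

\medskip
\noindent {\bf Case (b).} Here $n = 2h$. Put $\rho = \lceil m/h \rceil$, so that $s \geq 2\rho$. Take
$$\Lambda = \Q, \qquad \beta = (L_1 \oplus \ldots \oplus L_h)^{\oplus (m-1)}, \qquad o = y_1 + \ldots + y_h.$$
The class $o$ restricts to $\gamma_\C - n$. As the elements $1 + L_j$ are units,
$$e(\kappa)\, e(\beta)\, o^{h\rho} \doteq \prod_j t_j^m \cdot \Delta(y)\, (y_1 + \ldots + y_h)^{h\rho}.$$
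On the right, $\prod_j t_j^m y_j^{\rho + j - 1}$ occurs with the coefficient $M_1 \neq 0$. Since
$$m + 2(\rho + h - 1) \leq m + s + n - 2 = N - 1,$$
property ($*$) gives~\eqref{eq:goal}.

\medskip
\noindent {\bf Case (c).} Here $n = 2h + 1$. Let $\tau = \lceil m/2 \rceil$, and let $\rho$ be the least power of two
with $h\rho \geq m$. Then $\rho \leq 2 \lceil m/h \rceil - 1$, so $s \geq 6\rho + 6$. As $N = m + 2h + s$ and
$m \geq 2\tau - 1$, we obtain
\begin{equation}\label{eq:room}
N - 1 \geq 2(\tau + 3\rho + h) + 1.
\end{equation}
Take $\Lambda = \Z_{(2)}$ and
$$\beta = \Bigl( \ell \oplus \bigoplus_j (L_j \oplus L_j^{-1}) \Bigr)^{\oplus \tau}, \qquad
o = \sum_j (y_j^3 + 6y_j^2 + 8y_j).$$
The bundle $\beta$ restricts to $\gamma_\C^{\oplus \tau}$, which is $\gamma^{\oplus 2\tau}$ as a real bundle. The class
$o$ restricts to $\psi^3 \gamma_\C - \gamma_\C$, because $\psi^3 \ell = \ell$ and
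$\psi^3 y_j = L_j^3 + L_j^{-3} - 2 = y_j^3 + 6y_j^2 + 9y_j$.

From $\ell(1 - \ell) = -(1 - \ell)$ we get
$$e(\beta) \doteq (1 - \ell)^\tau \prod_j y_j^\tau = 2^{\tau - 1} (1 - \ell) \prod_j y_j^\tau.$$
For the same reason, after multiplication by $1 - \ell$ we may replace $\ell$ by $-1$ in~\eqref{eq:kappa}. Since
$(1 - L_j^2)(1 + L_j) = t_j L_j (y_j + 4)$, it follows that
\begin{equation}\label{eq:odd}
e(\kappa)\, e(\beta)\, o^{h\rho} \doteq 2^{\tau - 1} (1 - \ell) \prod_j t_j \cdot Q(y),
\end{equation}
where $Q$ is the integer polynomial
$$Q(y) = \prod_j y_j^\tau (y_j + 4) \cdot \Delta(y) \Bigl( \sum_j (y_j^3 + 6y_j^2 + 8y_j) \Bigr)^{h\rho}.$$
The homogeneous part of $Q$ of the highest degree is
$\prod_j y_j^{\tau + 1} \cdot \Delta(y) \bigl( \sum_j y_j^3 \bigr)^{h\rho}$. Hence the coefficient of
$\prod_j y_j^{\tau + 3\rho + j}$ in $Q$ is exactly $M_3$.

By~\eqref{eq:room} and ($*$), the product $\prod_j t_j y_j^{\tau + 3\rho + j}$ belongs to the basis, and its
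coefficient on the right of~\eqref{eq:odd} is $2^{\tau - 1} M_3 (1 - \ell)$. By Lemma~\ref{lem:coefficient}, the
integer $2^{\tau - 1} M_3$ is not divisible by $2^{\tau + h}$. By (K4) and~\eqref{eq:room}, the order of $1 - \ell$ is a
power of two not less than $2^{\tau + 3\rho + h}$. So this coefficient is non-zero, and it stays non-zero after
localization at $2$. This proves~\eqref{eq:goal} and Lemma~\ref{lem:topological}. \qed

\medskip
\noindent {\it Remark.} Case (b) can be translated into rational cohomology, where it states that a product of
powers of the Euler class and the first Pontryagin class of $\gamma$ does not vanish. Powers of the Euler class of
oriented tautological bundles of even rank were used for transversal problems by \v{Z}ivaljevi\'c~\cite{ziv}. For odd
$n$ the Euler class is 2-torsion, which is why Case (c) needs a different argument.

\section{Deduction of Theorem~\ref{thm:main} from Lemmas~\ref{lem:field}, \ref{lem:structure}
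and~\ref{lem:topological}}\label{sect:deduction}

By Proposition~\ref{prop:nice}, we may assume that $\mu_1, \ldots, \mu_m$ are nice. Suppose that no flat of
codimension $n$ has depth at least $a$ in all of them.

Take $X$ and $\gamma$ from Lemma~\ref{lem:topological}. Let $v_i$ be the outward field provided by
Lemma~\ref{lem:field} for $\mu_i$, and let $U_i = U(\mu_i)$. By Lemma~\ref{lem:structure}, the sets $U_i$ are open and
have property 2 of Lemma~\ref{lem:topological}.

Let $\omega$ be a common zero of $v_1, \ldots, v_m$. By our assumption, $\depth_{\mu_i}(\alpha(\omega)) < a$ for some
$i$, and then $\omega \in U_i$ by Lemma~\ref{lem:field}. So property 1 holds as well, contrary to
Lemma~\ref{lem:topological}. Theorem~\ref{thm:main} is proved.

\section{Deduction of Theorems~\ref{thm:lower} and~\ref{thm:plane} from
Lemma~\ref{lem:cluster}}\label{sect:examples}

Write $\R^N = \R^{m-1} \oplus \R^{n+s}$, and fix points $c_1, \ldots, c_m$ that affinely span the first summand. If a
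flat $\alpha$ contains all $c_i$, then $\alpha^\perp \subset \R^{n+s}$. We also use the fact that a flat of positive
depth meets the convex hull of the support of a compactly supported measure.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first assertion follows from the second one for $q = 1$ and the Center Transversal Theorem. To prove the second
one, put $k = n - q$.

We claim that there are vectors $p_{i,r} \in \R^{n+s}$ ($1 \leq i \leq m$, $1 \leq r \leq k$) with the following
property: for every $n$-dimensional subspace $W \subset \R^{n+s}$ there is an $i$ such that the projections of
$p_{i,1}, \ldots, p_{i,k}$ to $W$ are linearly independent.

Indeed, the $n \times k$ matrices of rank less than $k$ form a variety of codimension $n - k + 1 = q + 1$, and the
subspaces $W$ form a manifold of dimension $ns$. So the pairs $(W, (p_{i,r}))$ for which all $m$ projected tuples are
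dependent form a semialgebraic set of dimension at most
$$ns + mk(n+s) - m(q+1) < mk(n+s).$$
Its projection to the space of collections $(p_{i,r})$ is therefore not onto, and the claim follows.

Suppose that $\delta(m, n, N) > \tfrac{1}{k+2} + \varepsilon$ for some $\varepsilon > 0$. Then for every $\eta$ there
is a flat $\alpha_\eta$ of depth at least $\tfrac{1}{k+2} + \varepsilon$ in all the clusters
$\mu^\eta(c_i; p_{i,1}, \ldots, p_{i,k})$. Along some sequence $\eta \to 0$ these flats converge to a flat $\alpha$. By
Lemma~\ref{lem:cluster}, $\alpha$ contains all $c_i$, and all $m$ tuples have dependent projections to
$W = \alpha^\perp \subset \R^{n+s}$. This contradicts the choice of the $p_{i,r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For $N \leq 2m$ we have $s < m$, and Theorem~\ref{thm:lower} applies. For $N = 2m + 1$ we have $s = m$, and
Theorem~\ref{thm:main}(a) gives $\delta(m, 2, 2m+1) \geq \tfrac25$.

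Suppose that $\delta(m, 2, 2m+1) > \tfrac25 + 2\varepsilon$ with $\varepsilon > 0$. By a theorem of Bukh and
Nivasch~\cite[Theorem~1.1]{bn}, there is a finite set $S \subset \R^3$ such that every line has depth at most
$\tfrac25 + \varepsilon$ with respect to the uniform measure on $S$. Split the second summand of $\R^N$ as
$\R^{m+2} = \R^{m-1} \oplus \R^3$, and let $p_1, \ldots, p_{m-1}$ be a basis of this copy of $\R^{m-1}$. Consider the
clusters $\mu^\eta(c_i; p_i)$ for $i < m$, together with the uniform measure on $c_m + \eta S$.

Let $\alpha_\eta$ have depth at least $\tfrac25 + 2\varepsilon$ in these $m$ measures, and let $\alpha$ be a limit of
$\alpha_\eta$ along a sequence $\eta \to 0$. Then $\alpha$ contains all $c_i$. By Lemma~\ref{lem:cluster} with $k = 1$,
the plane $\alpha^\perp$ is orthogonal to all $p_i$, so $\alpha^\perp \subset \R^3$.

Hence for small $\eta$ in the sequence, $\alpha_\eta$ meets the space $c_m + \R^3$ transversally in a line. Every
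half-space of $c_m + \R^3$ with this line on its boundary is the trace of a half-space containing $\alpha_\eta$. So
the depth of $\alpha_\eta$ in the last measure is at most $\tfrac25 + \varepsilon$, a contradiction.
\end{proof}

\section{The outward field of a measure}\label{sect:field}

Here we prove Lemma~\ref{lem:field}. For $\omega = (\xi, x)$ put
$$v(\omega) = \int \max \{ a - \nu_\omega(H(u)), 0 \}\, u \, du,$$
where $du$ is the uniform probability measure on the unit sphere of $\gamma_\xi$. The field $v$ is continuous, since
$\mu$ is nice.

Let $\mu$ be supported in the ball of radius $r$ about the origin. The scalar factor in the integral equals $a$ if
$\langle u, x \rangle > r$, equals $0$ if $\langle u, x \rangle < -r$, and always lies in $[0, a]$. Therefore, with
$\hat x = x/|x|$,
$$\langle v(\omega), \hat x \rangle \geq
a \int_{\langle u, \hat x \rangle > r/|x|} \langle u, \hat x \rangle \, du - \frac{ar}{|x|}.$$
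The right-hand side depends only on $|x|$ and is positive for large $|x|$. So $v$ is outward.

Now let $v(\omega) = \mathbf 0$ and $\depth_\mu(\alpha(\omega)) < a$. The set $\mathcal S$ of unit vectors $u$ with
$\nu_\omega(H(u)) < a$ is then non-empty and open in the sphere. If $\mathbf 0 \notin \conv \mathcal S$, there is a
non-zero $f \in \gamma_\xi$ with $\langle f, u \rangle \geq 0$ on $\mathcal S$. This inequality is strict almost
everywhere on $\mathcal S$, so $\langle f, v(\omega) \rangle > 0$, which is impossible.

Thus $\mathbf 0 \in \conv \mathcal S$. By the Carath\'eodory Theorem there are affinely independent
$u_0, \ldots, u_k \in \mathcal S$ and positive numbers $\lambda_j$ with $\sum_j \lambda_j u_j = \mathbf 0$. The
half-spaces $H(u_j)$ cover $\gamma_\xi$ except for a subset of a hyperplane, so $(k+1)a > 1$. Since $na < 1$
by~\eqref{eq:a}, we get $k = n$. Then $\{ \lambda_0 u_0, \ldots, \lambda_n u_n \}$ is a light simplex, and
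$\omega \in U(\mu)$. \qed

\section{Matching light simplices}\label{sect:matching}

In this section we prove Lemma~\ref{lem:structure}. The cones below and the bijection between them come
from~\cite{mp}. Where~\cite{mp} constructs central rays and integrates over all simplices, we apply the Helly
Theorem and a partition of unity.

Let $\nu$ be a nice measure in a Euclidean $n$-space $V$, and let $T$ be a light simplex. The half-spaces $H(f)$,
$f \in T$, cover $V \setminus \{ \mathbf 0 \}$. For $f \in T$ define the open convex cone
$$B_T(f) = \{ x \in V : \langle g, x \rangle < 0 \text{ for all } g \in T \setminus \{ f \} \}.$$
It lies in $H(f)$ and is disjoint from $H(g)$ for the other $g \in T$. By~\eqref{eq:a},
\begin{equation}\label{eq:cone}
\nu(B_T(f)) > 1 - na = \frac{n-1}{n}\, a \geq \frac a2.
\end{equation}
We say that vertices $f \in T$ and $f' \in T'$ of two light simplices are {\it matched} if
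$\nu(H(f) \cap H(f')) > \tfrac a2$.

\begin{lem}\label{lem:matching}
The following assertions hold for light simplices of $\nu$.
\begin{enumerate}
  \item Vertices $f \in T$ and $f' \in T'$ are matched if and only if $B_T(f) \subset H(f')$. If they are not matched,
  then $\nu(H(f) \cap H(f')) < \tfrac a2$.
  \item Being matched is an equivalence relation, and it defines a bijection between any two light simplices.
  \item Let $T^i = \{ f^i_0, \ldots, f^i_n \}$, $i = 1, \ldots, l$, be light simplices numbered so that matched
  vertices have the same lower index. Let $\varphi_i \geq 0$ and $\sum_i \varphi_i = 1$. Then the vectors
  $f_j = \sum_i \varphi_i f^i_j$, $j = 0, \ldots, n$, form a centered simplex.
\end{enumerate}
\end{lem}

\begin{proof}
\noindent {\bf Assertion 1.} Write $f' = \sum_{g \in T} c_g\, g$, and let $f \in T$ have the largest coefficient.
Then $f' = \sum_{g \neq f} (c_g - c_f)\, g$, where the coefficients are non-positive and not all zero. Hence
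$B_T(f) \subset H(f')$, and $f$ is matched with $f'$ by~\eqref{eq:cone}. For any other $g \in T$ we have
$$\nu(H(g) \cap H(f')) \leq \nu(H(f')) - \nu(B_T(f)) < \frac a2.$$
So $g$ is not matched with $f'$, and $B_T(g) \not\subset H(f')$ by~\eqref{eq:cone}.

\smallskip
\noindent {\bf Assertion 2.} We have just seen that each $f' \in T'$ is matched with exactly one vertex of $T$.
The relation is symmetric by definition, so it is a bijection between $T$ and $T'$. It is reflexive because
$B_T(f) \subset H(f)$. If $f \in T$ is matched with both $f'$ and $f''$, then
$B_T(f) \subset H(f') \cap H(f'')$, so $f'$ and $f''$ are matched by~\eqref{eq:cone}.

\smallskip
\noindent {\bf Assertion 3.} Fix $j$, and write $B^i = B_{T^i}(f^i_j)$ and $H = H(f^1_j)$. By Assertion 1, all the
cones $B^i$ lie in $H$. By~\eqref{eq:cone}, any $n$ of them satisfy
$$\nu(B^{i_1} \cap \ldots \cap B^{i_n}) \geq \sum_{r=1}^n \nu(B^{i_r}) - (n-1)\nu(H) > (n-1)a - (n-1)a = 0.$$
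Apply the Helly Theorem to the sections of these cones by the $(n-1)$-dimensional flat
$\{ x : \langle f^1_j, x \rangle = 1 \}$. It gives a point $b_j \in B^1 \cap \ldots \cap B^l$. Consequently,
$\langle f_k, b_j \rangle < 0$ for all $k \neq j$.

Clearly $\sum_j f_j = \mathbf 0$. Suppose that $\sum_k c_k f_k = \mathbf 0$, where the $c_k$ are not all equal, and let
$c_j$ be the largest of them. Then
$$0 = \sum_{k \neq j} (c_k - c_j) \langle f_k, b_j \rangle > 0,$$
a contradiction. So the $n+1$ vectors $f_j$ have only one linear dependence up to scaling, and they span $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $\omega_0 \in U(\mu)$. Extend a light simplex of $\nu_{\omega_0}$ to a continuous family of centered simplices by
a local trivialization of $\gamma$. Since $\mu$ is nice, these simplices are light for all $\omega$ near $\omega_0$.
Hence $U(\mu)$ is open.

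Let $A \subset U(\mu)$ be compact. Cover it by finitely many relatively open sets $O_i$, each carrying a continuous
family of light simplices $\{ f^i_0(\omega), \ldots, f^i_n(\omega) \}$. For $\omega \in O_i \cap O_{i'}$, the matching
defines a permutation of $\{ 0, \ldots, n \}$. This permutation is locally constant in $\omega$, because the
continuous functions $\nu_\omega \bigl( H(f^i_j(\omega)) \cap H(f^{i'}_{j'}(\omega)) \bigr)$ never take the value
$\tfrac a2$, by Assertion 1 of Lemma~\ref{lem:matching}. By Assertion 2, these permutations form a cocycle. So the
spaces $O_i \times \{ 0, \ldots, n \}$ glue to an $(n+1)$-fold covering $\widetilde A \to A$.

Take a partition of unity $\varphi_i$ subordinate to the sets $O_i$. A point of $\widetilde A$ over $\omega$ is a class
of matched vertices $f^i_{j(i)}(\omega)$, one for each $O_i$ containing $\omega$. Send this point to
$\sum_i \varphi_i(\omega) f^i_{j(i)}(\omega)$. The resulting map is continuous, and by Assertion 3 it takes every
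fiber of $\widetilde A$ onto a centered simplex.
\end{proof}

\section{Flats that are deep in a cluster}\label{sect:cluster}

Here we prove Lemma~\ref{lem:cluster}. Assume that $c = \mathbf 0$, and write $\mu^\eta$ for the cluster and
$B_\eta$ for its ball. The flat $\alpha_\eta$ meets the convex hull of the support of $\mu^\eta$, which shrinks to $c$.
Hence $c \in \alpha$.

Suppose that the projections of $p_1, \ldots, p_k$ to $\alpha^\perp$ are independent. Then there is a constant
$C \geq 1$ such that for all small $\eta$ one can choose $w_1, \ldots, w_k \in \alpha_\eta^\perp$ with $|w_r| \leq C$,
$\langle w_r, p_r \rangle = 1$, and $\langle w_r, p_{r'} \rangle = 0$ for $r' \neq r$. Since $k < n$, there is also a
unit vector $w_0 \in \alpha_\eta^\perp$ orthogonal to $p_1, \ldots, p_k$. The vectors $w_0, \ldots, w_k$ are linearly
independent.

For $r = 0, \ldots, k$, let $g_r$ be the affine function with gradient $w_r$ that vanishes on $\alpha_\eta$. On
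$B_\eta$ it differs from $g_r(\mathbf 0)$ by at most $C\eta^2$. At the atom $\eta p_{r'}$ it equals
$g_r(\mathbf 0) + \eta$ if $r' = r$, and $g_r(\mathbf 0)$ otherwise.

If $g_r(\mathbf 0) > C\eta^2$, then the half-space $\{ g_r \leq 0 \}$ misses the support of $\mu^\eta$. If
$g_r(\mathbf 0) < -C\eta^2$, then $\{ g_r \geq 0 \}$ misses $B_\eta$ and contains at most one atom. Both possibilities
contradict the assumption on the depth. Hence
$$|g_r(\mathbf 0)| \leq C\eta^2 \qquad (r = 0, \ldots, k).$$

Put $G = g_1 + \ldots + g_k$, and consider the two half-spaces
$$H_\pm = \{ z : \pm g_0(z) \geq 3C\eta\, G(z) \},$$
both of which contain $\alpha_\eta$. For small $\eta$, at every atom we have $G \geq \eta - kC\eta^2 \geq \eta/2$ and
$|g_0| \leq C\eta^2$. So neither half-space contains an atom.

On $B_\eta$ we have $|G| \leq 2kC\eta^2$. Therefore $B_\eta \cap H_+ \cap H_-$ lies in the slab
$\{ |g_0| \leq 6kC^2 \eta^3 \}$, which occupies a fraction $O(\eta)$ of a ball of radius $\eta^2$. It follows that
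$$\mu^\eta(H_+) + \mu^\eta(H_-) \leq \frac{2}{k+2} + O(\eta).$$
Thus the depth of $\alpha_\eta$ is at most $\tfrac{1}{k+2} + O(\eta)$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:coefficient}}\label{sect:coefficient}

We use the convention that $1/x! = 0$ unless $x$ is a non-negative integer. Expanding
$\Delta(y) = \det(y_j^{i-1})$ and applying the multinomial formula gives
$$M_d = (h\rho)! \, \det \left( \frac{1}{\bigl( \rho + (j-i)/d \bigr)!} \right)_{1 \leq i, j \leq h}.$$
Group the rows and the columns by the residues of their indices modulo $d$. The matrix becomes block diagonal, and
a block of size $l$ has the entries $1/(\rho + r - r')!$ with $0 \leq r, r' < l$.

Multiplying such an entry by $(\rho + r)!$ turns it into the falling factorial
$(\rho + r)(\rho + r - 1) \cdots (\rho + r - r' + 1)$, a monic polynomial of degree $r'$ in $\rho + r$. By the
Vandermonde formula, the block therefore has determinant $\prod_{r=0}^{l-1} r!/(\rho + r)!$. With
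$r_j = \lfloor (j-1)/d \rfloor$ we obtain
$$M_d = (h\rho)! \prod_{j=1}^h \frac{r_j!}{(\rho + r_j)!} \neq 0.$$

Let $\sigma(x)$ be the sum of the binary digits of $x$. By Legendre's formula, the exponent of $2$ in $x!$ is
$x - \sigma(x)$. Hence the exponent of $2$ in $M_d$ equals
$$\sum_{j=1}^h \bigl( \sigma(\rho + r_j) - \sigma(r_j) \bigr) - \sigma(h\rho).$$
If $\rho$ is a power of two, then $\sigma(\rho + r_j) \leq \sigma(r_j) + 1$, so this exponent is at most $h - 1$. \qed

\end{document}
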